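\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Dom}{\operatorname{Dom}}

\title{On fourth order extensions for positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang's representation of $(-\Delta)^\gamma$ as the Dirichlet-to-Neumann map of an elliptic equation of order $2\lfloor\gamma\rfloor+2$ in the upper half space is extended to every real, nonnegative, injective self-adjoint operator on $L^2(\R^n)$, with a differential equation of order four and an exact energy equality. For real, positive definite energies, neither the class of operators nor the order can be improved.
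\end{abstract}

\section{Introduction}
In \cite{Yang}, Yang carried the extension of Caffarelli and Silvestre \cite{C-S} over to every non-integer $\gamma>0$. Let $\Delta_b=\Delta+\frac by\partial_y$ with $b=2\lfloor\gamma\rfloor+1-2\gamma$. A function $f$ on $\R^n$ is extended to a solution of $\Delta_b^{\lfloor\gamma\rfloor+1}U=0$ on $\R^{n+1}_+$. Up to constants, a positive local energy of $U$ equals $\int|\xi|^{2\gamma}|\hat f|^2$, and a conormal derivative of $U$ tends to $(-\Delta)^\gamma f$ at the boundary. The operator has to be a non-integer power, and the order of the equation grows with $\gamma$.

In this note we remove both restrictions. Let $T$ be any nonnegative injective self-adjoint operator on $L^2(\R^n)$ that commutes with complex conjugation. We construct a scalar, strongly elliptic differential equation of order four, with real coefficients that are smooth for $y>0$, such that every $f\in\Dom T^{1/2}$ has exactly one extension $U$ to a solution of finite energy. The energy of $U$ equals $\|T^{1/2}f\|^2$, and $T$ is the Dirichlet-to-Neumann map.

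We begin with $(-\Delta)^\gamma$, for which the explicit equation $\Delta(y^{3-2\gamma}\Delta U)=0$ works for all $\gamma>1$, integers included. We next treat Fourier multipliers with an arbitrary measurable, even, positive symbol. Here the coefficients depend on $y$ alone, and the conormal derivative converges to $Tf$ in $L^2$. We then pass to general $T$, where we obtain the Neumann condition in its weak form. The paper ends with the observation that order two does not suffice. Outside the model case our coefficients come from an iteration and oscillate strongly as $y\to0$, and we claim no boundary regularity theory for them.

Yang's theorem, which followed work of Chang and Gonz\'alez \cite{C-G}, has been refined by Case \cite{Case} and by Cora and Musina \cite{C-M}. Building on Stinga and Torrea \cite{S-T}, Musina and Nazarov \cite{M-N} and Biswas and Stinga \cite{B-S} extended it to non-integer powers $\mathcal L^\gamma$ of abstract operators. The equations with positive energy in these works have order $2\lfloor\gamma\rfloor+2$ in $y$, and they are local only when $\mathcal L$ is. At order two, Kwa\'snicki and Mucha \cite{K-M} showed that general weights give exactly the complete Bernstein functions of $-\Delta$, and Kwa\'snicki \cite{Kw} treated non-symmetric equations for $n=1$. The idea that degenerate local energies can approximate very general nonlocal forms, once there is no maximum principle, is due to Camar-Eddine and Seppecher \cite{CES1,CES2}. Their theorems concern limits of sequences of diffusion and elasticity functionals, whereas we obtain an exact identity for a single equation.

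\section{The model case: $(-\Delta)^\gamma$ with $\gamma>1$}
Throughout, $\|\cdot\|$ is the norm of $L^2(\R^n)$, $U(y)=U(\cdot,y)$, and a hat denotes the unitary Fourier transform in $x$. In this section $b=3-2\gamma$ and $C_\gamma=4^{\gamma-1}/\Gamma(2\gamma-2)$. We keep the weight $y^b$ but use the ordinary Laplacian.

\begin{thm}\label{thm:model}
Let $\gamma>1$ and $f\in H^\gamma(\R^n)$. Consider the functions $U\in C^1([0,\infty);L^2)$ with
\[ U(0)=f,\qquad U_y(0)=0,\qquad \sup_y\|U(y)\|<\infty,\qquad y^{b/2}\Delta U\in L^2(\R^{n+1}_+). \]
All of them satisfy
\begin{equation}\label{eq:model}
C_\gamma\int_{\R^n}|\xi|^{2\gamma}|\hat f|^2\,d\xi\le\int_{\R^{n+1}_+}y^b|\Delta U|^2\,dx\,dy .
\end{equation}
Exactly one of them solves $\Delta(y^b\Delta U)=0$. It is the only one giving equality, and
\[ C_\gamma(-\Delta)^\gamma f=\lim_{y\to0}\partial_y(y^b\Delta U) \]
in $H^{-\gamma}$, and also in $L^2$ if $f\in H^{2\gamma}$.
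\end{thm}

\begin{proof}
Put $r=|\xi|$ and $g=\hat U_{yy}-r^2\hat U$. Since $b<1$, $g$ is integrable up to $y=0$, and
\[ \hat U(\xi,y)=\hat f\cosh ry+\frac1r\int_0^y\sinh r(y-s)\,g(\xi,s)\,ds . \]
Multiply by $e^{-ry}$ and let $y\to\infty$. As $\|U(y)\|$ is bounded, we get for almost every $\xi$
\begin{equation}\label{eq:constraint}
\int_0^\infty e^{-rs}g(\xi,s)\,ds=-r\hat f(\xi).
\end{equation}
Since $\int_0^\infty s^{-b}e^{-2rs}ds=r^{2-2\gamma}/C_\gamma$, the Cauchy--Schwarz inequality gives \eqref{eq:model}, with equality exactly when
\begin{equation}\label{eq:extremal}
y^bg=-C_\gamma r^{2\gamma-1}e^{-ry}\hat f .
\end{equation}
If $\Delta(y^b\Delta U)=0$, then $y^bg$ is a combination of $e^{\pm ry}$. Finite energy and \eqref{eq:constraint} then force \eqref{eq:extremal}, which determines $U$. For existence take $\hat U=\hat f(\xi)\phi(ry)$, where
\[ \phi(t)=\frac{C_\gamma}2\int_0^\infty\bigl(e^{-|t-s|}+e^{-t-s}\bigr)s^{-b}e^{-s}\,ds . \]
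Then $\phi$ and $\phi'$ are bounded and continuous, $\phi(0)=1$, $\phi'(0)=0$, and $\phi''-\phi=-C_\gamma t^{-b}e^{-t}$. So \eqref{eq:extremal} holds. Finally, $\partial_y(y^bg)=C_\gamma r^{2\gamma}e^{-ry}\hat f$ gives the limit.
\end{proof}

\noindent\textit{Remark.} For $\gamma=\frac32$ this is the model case of \cite{Yang}. For $\gamma=2$ one finds $\phi(t)=(1+t+t^2)e^{-t}$.

\section{Fourier multipliers}
\subsection{}
From now on we use energies of the form
\begin{gather}
E(U)=\int_{\R^{n+1}_+}\Bigl(\frac1\eps|LU|^2+\rho|U_y|^2+\eps\bigl(|U|^2+|\nabla U|^2+|\nabla\nabla_xU|^2\bigr)\Bigr)dx\,dy,\label{eq:energy}\\
LU=U_{yy}-(c+\dd\cdot\nabla_x)U_y-qU .\notag
\end{gather}
The coefficients $\eps,\rho>0$, $c,q\in\R$ and $\dd\in\R^n$ are smooth functions of $y>0$. For $y\ge1$ they are \emph{standard}, meaning that $\eps=\rho=1$ and the others vanish. The integrand is a positive definite quadratic form in $(U,\nabla U,\nabla^2U)$. Hence, for $a>0$, the part $E^a$ of the energy over $\{y>a\}$ is equivalent to the square of the $H^2$ norm there. The conormal derivative is
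\[ BU=(\partial_y+c-\dd\cdot\nabla_x)(\eps^{-1}LU)-\bigl(\rho+\eps(1-\Delta_x)\bigr)U_y, \]
and the Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\partial_yBU-q\eps^{-1}LU+\eps(1-\Delta_x+\Delta_x^2)U=0 .
\end{equation}
It is strongly elliptic of order four, so its weak solutions are smooth for $y>0$. We call $U$ \emph{admissible} if $U\in C([0,\infty);L^2)\cap H^2_{\rm loc}(\R^{n+1}_+)$ and $E(U)<\infty$.

\begin{thm}\label{thm:multiplier}
Let $\psi$ be measurable and even, with $0<\psi<\infty$ almost everywhere, and let $T$ be the Fourier multiplier with symbol $\psi$. There are coefficients for which the following hold.
\begin{enumerate}[(i)]
\item Every admissible $V$ has $V(0)\in\Dom T^{1/2}$ and $\|T^{1/2}V(0)\|^2\le E(V)$.
\item For every $f\in\Dom T^{1/2}$ there is exactly one admissible solution $U$ of \eqref{eq:EL} with $U(0)=f$. It satisfies $E(U)=\|T^{1/2}f\|^2$, and $\|U(y)\|\le\|f\|$ for all $y$.
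\item If $f\in\Dom T$, then $Tf=\lim_{y\to0}BU(y)$ in $L^2$.
\end{enumerate}
\end{thm}

This covers, for example, the symbol of every nontrivial symmetric L\'evy process, including the anisotropic stable ones, and all real powers of such symbols.

We shall build the coefficients in layers that accumulate at $y=0$. Suppose they are given on $[a,\infty)$; it is always understood that they are standard near $a$. Let $u,v,p,w$ be the Fourier transforms of $U$, $U_y$, $BU$, $-\eps^{-1}LU$. Put $\kappa=c+i\dd\cdot\xi$, $\lambda_0=1+|\xi|^2+|\xi|^4$ and $\lambda_1=1+|\xi|^2$. Then \eqref{eq:EL} becomes
\begin{equation}\label{eq:system}
\begin{aligned}
u'&=v, & v'&=qu+\kappa v-\eps w,\\
p'&=-qw-\eps\lambda_0u,\qquad & w'&=-p-\bar\kappa w-(\rho+\eps\lambda_1)v .
\end{aligned}
\end{equation}
We have $E^a(U)=\int E^a_\xi(u)\,d\xi$, where the density of $E^a_\xi$ is the right side of the following identity, valid for solutions:
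\begin{equation}\label{eq:green}
-(p\bar u+w\bar v)'=\eps|w|^2+(\rho+\eps\lambda_1)|v|^2+\eps\lambda_0|u|^2 .
\end{equation}
For each $z\in\mathbb C^2$ there is a unique solution with $u\in H^2(a,\infty)$ and $(u,v)(a)=z$, namely the minimizer of $E^a_\xi$. By the Lax--Milgram theorem and the equation, $u$ depends continuously on $\xi$ in $H^4(a,\infty)$. Write $(p,w)(a)=S(\xi)z$. By \eqref{eq:green} the energy is $Sz\cdot\bar z$, so $S$ is Hermitian and positive definite. Also $S(-\xi)=\overline{S(\xi)}$.

For $z=(1,0)$ we denote $u$ by $\phi$, $p$ by $\pi$, and the energy $S_{11}$ by $N$. Thus $N$ is continuous and even. The next lemma says that one more layer can multiply $\phi$ by a prescribed factor $m$ and add a prescribed energy $h$. We prove it in \S\ref{sec:layer}.

\begin{lem}\label{lem:layer}
Let $0<a'<a$ and $\eta>0$. Let $m:K\to[0,1]$ and $h:K\to[0,\infty)$ be continuous even functions on a compact set $K=-K$. The coefficients can be continued to $[a',\infty)$ so that the new quantities $\tilde\phi,\tilde\pi,\tilde N$ satisfy the following for all $\xi\in K$, with an absolute constant $C_0$.
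\begin{enumerate}[(a)]
\item $|\tilde N-m^2N-h|\le\eta$, and $E_\xi^{a'}(u)\ge(m^2N+h-\eta)|u(a')|^2$ for all $u\in H^2(a',\infty)$.
\item On $[a,\infty)$, $|\tilde\phi-m\phi|+|\tilde\pi-m\pi|\le\eta$.
\item On $[a',a]$, $\operatorname{dist}(\tilde\phi,[m,1])\le\eta$ and $|\tilde\pi-mN|\le C_0\bigl((1-m)mN+h\bigr)+\eta$.
\item Every solution $\zeta\in H^2(a',\infty)$ with $\zeta(a')=0$ has $E^a_\xi(\zeta)\le\frac14E^{a'}_\xi(\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:multiplier}]
By Lusin's theorem there are disjoint symmetric compact sets $K_1,K_2,\dots$, covering almost all of $\R^n$, on each of which $\psi$ is continuous and positive. Let $F_j=K_1\cup\dots\cup K_j$, $F_0=\emptyset$, $y_j=\delta_j=2^{-j}$ and $C_1=1+2C_0$. We define the coefficients on $[y_j,\infty)$ inductively so that, for $\xi\in F_j$,
\begin{equation}\label{eq:induction}
\begin{gathered}
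|N_j-\psi|\le\delta_j\psi,\qquad E^{y_j}_\xi(u)\ge(1-\delta_j)\psi|u(y_j)|^2\quad\text{for all }u,\\
|\phi_j|\le1+\delta_j,\qquad|\pi_j|\le(1+\delta_j)C_1\psi .
\end{gathered}
\end{equation}
For $j=0$ there is nothing to check. Given stage $j$, let $m=(1+\delta_j)^{-1}$ on $F_j$ and $m=0$ on $K_{j+1}$, and let $h=\psi-m^2N_j$. These functions are continuous on $F_{j+1}$, and there
\[ mN_j\le\psi,\qquad 0\le h\le\psi,\qquad m|\phi_j|\le1,\qquad m|\pi_j|\le C_1\psi . \]
Lemma \ref{lem:layer} with $K=F_{j+1}$ and $\eta=\delta_{j+1}\min(1,\min_K\psi)$ gives \eqref{eq:induction} at stage $j+1$.

If $V$ is admissible and $j\ge i$, then $E(V)\ge(1-\delta_j)\int_{F_i}\psi|\hat V(\xi,y_j)|^2d\xi$. As $\psi$ is bounded on $F_i$, we may let $j\to\infty$ and then $i\to\infty$. This proves (i).

Next put $\phi_j=1$ and $\pi_j=\psi$ for $y<y_j$. On $F_j$ we have $1-m\le\delta_j$, $|mN_j-\psi|\le2\delta_j\psi$ and $h\le3\delta_j\psi$. So (b) and (c) give
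\[ \sup_y|\phi_{j+1}-\phi_j|\le C\delta_j,\qquad\sup_y|\pi_{j+1}-\pi_j|\le C\delta_j\psi\qquad(\xi\in F_j). \]
For almost every $\xi$ we obtain uniform limits $\phi,\pi$ with
\[ \phi(\xi,0+)=1,\qquad\pi(\xi,0+)=\psi,\qquad|\phi|\le1,\qquad|\pi|\le C_1\psi . \]
On a fixed interval $[a,\infty)$ the $\phi_j$ eventually lie in the two-dimensional space of $H^2$ solutions, where all norms are equivalent. Hence $\phi$ is a solution, $\pi$ is its $p$-component, and $E_\xi^a(\phi)\le\lim N_j=\psi$. Therefore $\hat U=\phi\hat f$ defines an admissible solution with $U(0)=f$, $\|U(y)\|\le\|f\|$ and $E(U)\le\|T^{1/2}f\|^2$. Equality follows from (i). Since $\widehat{BU}=\pi\hat f$, dominated convergence gives (iii).

It remains to prove uniqueness. Let $U$ be an admissible solution with $U(0)=0$. For almost every $\xi$, $u=\hat U(\xi,\cdot)$ is a solution of finite energy, and $\alpha_j=|u(y_{j+1})|N_{j+1}^{1/2}\to0$ along a subsequence. Applying (d) to $u-u(y_{j+1})\phi_{j+1}$ gives
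\[ E^{y_j}_\xi(u)^{1/2}\le\tfrac12E^{y_{j+1}}_\xi(u)^{1/2}+\tfrac32\alpha_j . \]
In the limit the energy of $u$ is zero, so $U=0$.
\end{proof}

\subsection{}\label{sec:layer}
The mechanism behind Lemma \ref{lem:layer} is that the drift $\dd$ translates $U_y$ without translating $U$. A rapidly varying drift therefore makes $q$ act like a nonlocal operator. To pass to the limit we use a classical continuous dependence principle, going back to Kurzweil \cite{Kur}.

Let $A_k,A$ be piecewise strongly continuous functions on a compact interval, with values in the bounded operators on a Banach space. We say that $A_k\to A$ \emph{on average} if $\int\|A_k\|\,dy$ is bounded and $\int_s^t(A_k-A)z\,dy\to0$ for each $z$, uniformly in $s,t$.

\begin{lem}\label{lem:average}
If $A_k\to A$ on average, then the propagators of $z'=A_kz$ are uniformly bounded, and the solutions with a fixed initial value converge uniformly to the corresponding solution of $z'=Az$. In a Hilbert space, if also $A_k^*\to A^*$ on average, then weakly convergent initial values give final values that converge weakly to the corresponding limit.
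\end{lem}

\begin{proof}
Write $z_k-z=\int A_k(z_k-z)+\int(A_k-A)z$. Approximating $z$ uniformly by step functions, we see that the last term tends to zero uniformly. Gronwall's inequality gives the first statement. Applied backwards to the adjoint equation, that statement shows that the adjoints of the propagators converge strongly, which gives the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
\emph{Step 1: an ideal layer.} We first allow $\eps$ and $\rho$ to vanish in \eqref{eq:system}, and we allow $q$ to depend on $\xi$. Cut $[a',a]$ into consecutive intervals $I_1,I_2,I_3$ of equal length $\ell$. Take a real smooth $\beta$, supported inside $I_1$, with $\int\beta'^2=1$. Take a continuous nondecreasing $\chi$, equal to $0$ on $I_1$ and to $1$ on $I_3$. We require that $\chi$ be smooth on $I_1\cup I_2$, with $\chi''$ supported inside $I_2$ and in $\{\chi\le\frac14\}$. By rescaling two fixed functions we have $\int|\beta\beta''|\le C$ and $|\chi''|\le C\ell^{-2}$, where $C$ denotes absolute constants.

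Let $\Psi=1-(1-m)\chi$. For small $\tau>0$ set $\eps=0$, $\dd=0$ and
\[
(q,\rho,c)=\begin{cases}(\tau\sqrt h\,\beta'',\ \tau^{-2},\ 0)&\text{on }I_1,\\
(\Psi''/\Psi,\ 0,\ 0)&\text{on }I_2,\\
(0,\ 0,\ -1/\tau)&\text{on }I_3,\end{cases}
\]
where $\Psi''/\Psi$ means $0$ off the support of $\chi''$. Consider \eqref{eq:system} on $[a',a]$ with the conditions
\begin{equation}\label{eq:bvp}
(u,v)(a')=z,\qquad(p,w)(a)=S\,(u,v)(a).
\end{equation}
This problem is uniquely solvable: one finds $(u,v)$ forwards and then $(p,w)$ backwards. Define $\tilde S$ by $(p,w)(a')=\tilde Sz$. Below, $O(\cdot)$ refers to $\tau\to0$ and is uniform in $y$ and in $\xi\in K$.

Take $z=(1,0)$. On $I_1$ we have $u=1+O(\tau)$ and $v=\tau\sqrt h\,\beta'+O(\tau^2)$. On $I_2$ we have $(u,v)=(\Psi,\Psi')+O(\tau)$. On $I_3$, $v$ decays exponentially at rate $1/\tau$. So $u=\Psi+O(\tau)$ throughout, and, using \eqref{eq:green},
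\[ (u,v)(a)=(m,0)+O(\tau),\qquad\tilde S_{11}=h+m^2N+O(\tau). \]
Now go backwards. On $I_3$, $p=mN+O(\tau)$ is constant and $w'=-p+w/\tau$, so $w(a-\ell)=O(\tau)$. On $I_2$ we have $p'=-qw$ and $w'=-p$, with $|q|\le C(1-m)\ell^{-2}$. Gronwall's inequality gives $|p|+|w|/\ell\le CmN+O(\tau)$, and therefore
\[ |p-mN|\le C(1-m)mN+O(\tau)\quad\text{on }I_2 . \]
On $I_1$, the function $w_1=w+\tau^{-1}\sqrt h\,\beta$ satisfies
\[ w_1'=-p+O(1),\qquad p'=h\beta\beta''+O(\tau)w_1 . \]
Thus $p$ and $w_1$ are bounded, $p$ varies by at most $Ch+O(\tau)$ on $I_1$, and $\tilde S_{21}=w(a')=O(1)$.

Take $z=(0,1)$. Then $v=1+O(\tau)$ on $I_1$, so $\tilde S_{22}\ge\ell/(2\tau^2)$ by \eqref{eq:green}, while $(u,v)(a)=O(1)$.

For genuine coefficients, the best constant in the second part of (a) is $\tilde S_{11}-|\tilde S_{21}|^2/\tilde S_{22}$. Statement (b) follows when $(u,v)(a)$ is close to $(m,0)$ for $z=(1,0)$. Statement (d) compares $\tilde S_{22}$ with the form $S$ evaluated at $(u,v)(a)$ for $z=(0,1)$. Read in this way, (a)--(d) hold for the ideal layer with $\eta/2$ and $\frac18$ in place of $\eta$ and $\frac14$, once $\tau$ is small. Fix such a $\tau$.

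\emph{Step 2: stability.} Let $Y(y,\xi)$ be the fundamental matrix of \eqref{eq:system} with $Y(a',\xi)=I$. Problem \eqref{eq:bvp} is a $2\times2$ linear system for $(p,w)(a')$, determined by $Y(a,\xi)$ and $S(\xi)$. For the ideal layer it is invertible on the compact set $K$. So it suffices to find genuine coefficients for which $Y(a,\xi)$, and the $u$- and $p$-rows of $Y(y,\xi)$, are arbitrarily close to the ideal ones, uniformly in $y$ and in $\xi\in K$.

The system is affine in the coefficients, so changes that are small in $L^1(a',a)$ are harmless. The ideal $q$ is real, continuous and even in $\xi$. By the Stone--Weierstrass theorem, applied to cosine sums, we may thus replace it by a real-valued finite sum
\[ q(y,\xi)=\sum_\nu q_\nu(y)e^{-i\xi\cdot x_\nu} \]
with $x_\nu\in\R^n$ and real continuous $q_\nu$.

\emph{Step 3: pulses.} Cut $[a',a]$ into $3k$ equal cells $D$. Inside each cell choose smooth bumps $\omega_{D,\nu}\ge0$ of integral one, with very short disjoint supports. Choose a smooth curve $X_k(y)\in\R^n$ that equals $x_\nu$ on the support of $\omega_{D,\nu}$, and that vanishes near the ends of the cells and outside a set of measure $1/k$. Put
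\begin{equation}\label{eq:pulses}
g_k=\sum_{D,\nu}\omega_{D,\nu}\int_Dq_\nu\,dy .
\end{equation}
We use $g_k$ in place of $q$ and take $\dd=X_k'$; neither depends on $\xi$. With $\theta_k=e^{i\xi\cdot X_k}$, the substitution $v=\theta_kv_*$, $w=\theta_kw_*$ turns \eqref{eq:system} into
\[ u'=\theta_kv_*,\qquad v_*'=\bar\theta_kg_ku+cv_*,\qquad p'=-\theta_kg_kw_*,\qquad w_*'=-\bar\theta_kp-cw_*-\rho v_* . \]
The substitution leaves $u$ and $p$ unchanged, and it is the identity at $a'$ and $a$. On each cell, $\bar\theta_kg_k$ and $\theta_kg_k$ have the same integral as $q$, and $\int_D|g_k|=O(1/k)$. So both tend to $q$ on average, while $\theta_k\to1$ on average. Lemma \ref{lem:average}, in the space $C(K;\mathbb C^4)$, gives the required approximation for large $k$.

Finally, with $k$ fixed, we make the coefficients smooth and standard near $a'$ and $a$, with $\eps,\rho>0$, by a change that is small in $L^1$.
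\end{proof}

\section{The General Case}
\subsection{}
We now let the single coefficient $q$ depend also on $x$. It will be smooth, and bounded with each of its derivatives on every set $\{y\ge a\}$, $a>0$. An operator is \emph{real} if it commutes with complex conjugation.

\begin{thm}\label{thm:general}
Let $T$ be a real, nonnegative, injective self-adjoint operator on $L^2(\R^n)$. There are coefficients for which (i) and (ii) of Theorem \ref{thm:multiplier} hold. Moreover, the solution $U$ with $U(0)=f$ satisfies
\begin{equation}\label{eq:weak}
E(U,V)=\langle T^{1/2}f,T^{1/2}V(0)\rangle\qquad\text{for every admissible }V .
\end{equation}
\end{thm}

Here $E(U,V)$ is the sesquilinear form of $E$, so \eqref{eq:weak} says that the weak conormal derivative of $U$ is $Tf$. In the proof we may take all functions to be real.

Given coefficients on $[a,\infty)$, each Cauchy datum $(U,U_y)(a)\in H^2\times H^2$ determines a unique solution in $H^2(\{y>a\})$. It minimizes $E^a$ and depends continuously on the datum. Let $\UU u$ be the solution with datum $(u,0)$, and let $N(u)=E^a(\UU u)$. The following replacement for Lemma \ref{lem:layer} is proved in \S\ref{sec:oplayer}.

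\begin{lem}\label{lem:oplayer}
Let $0<a'<a$, and let $M,H$ be integral operators with real kernels in $C_c^\infty(\R^{2n})$ and $\|M\|\le1$. There is a sequence of continuations of the coefficients to $[a',\infty)$ whose energies $\tilde E_k$ over $\{y>a'\}$, and associated $\tilde\UU_k,\tilde N_k$, have the following properties.
\begin{enumerate}[(a)]
\item If $\tilde E_k(U_k)$ is bounded and $U_k(a')\rightharpoonup u$ in $L^2$, then
\[ \liminf\tilde E_k(U_k)\ge\|Hu\|^2+N(Mu). \]
If in addition the $U_k$ are solutions, then $U_k\rightharpoonup\UU Mu$ in $H^2(\{y>a\})$.
\item If $u\in C_c^\infty$, then $\tilde N_k(u)\to\|Hu\|^2+N(Mu)$. Also $\tilde\UU_ku(y)$ converges in $L^2$, uniformly in $y$, to $(1-\chi(y))u+\chi(y)Mu$ on $[a',a]$ and to $\UU Mu(y)$ on $[a,\infty)$. Here $\chi$ is as in \S\ref{sec:layer}.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $t(f)=\|T^{1/2}f\|^2$ and $y_j=\delta_j=2^{-j}$. The compact sets $F_j$ are replaced by finite-dimensional subspaces, constructed as in the usual proof of the Weyl--von Neumann theorem. Since $T$ is injective, there is a sequence $f_j$, dense in $\Dom T^{1/2}$ for the graph norm, whose members have compact spectral support in $(0,\infty)$. Let $Z_0=0$. Let $Z_j$ be spanned by the images of $Z_{j-1}+\R f_j$ under the spectral projections of $T$ for the intervals $[(1+\delta_j)^i,(1+\delta_j)^{i+1})$, $i\in\mathbb Z$. The $Z_j$ are finite-dimensional and increasing. The orthogonal projection $P_j$ onto $Z_j$ commutes with these spectral projections, so
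\begin{equation}\label{eq:quasi}
t(P_jf)\le(1+\delta_j)t(f).
\end{equation}
Choose a linear map $J_j:Z_j\to C_c^\infty$ so close to the inclusion that its left inverse $R_j=(J_j^*J_j)^{-1}J_j^*:L^2\to Z_j$ exists and
\[ \|J_jf-f\|\le\tfrac14\delta_j\|f\|,\qquad\|R_j-P_j\|\le\tfrac14\delta_j . \]

Suppose the coefficients are defined on $[y_j,\infty)$, with associated $\UU_j,N_j$. For $f\in Z_j$ let $W_jf=\UU_jJ_jf$, continued by the constant $J_jf$ for $y<y_j$. Our inductive hypothesis, trivial for $j=0$, is
\begin{equation}\label{eq:ind}
N_j(J_jf)\le(1+\delta_j)t(f),\qquad\sup_y\|W_jf(y)\|\le(1+\delta_j)\|f\|\qquad(f\in Z_j).
\end{equation}
Put $m=(1+\delta_j)^{-1}$ and $M=mJ_jP_jR_{j+1}$. Then $M$ has a $C_c^\infty$ kernel and $\|M\|\le1$. By \eqref{eq:quasi} and \eqref{eq:ind}, for all $u\in L^2$,
\begin{equation}\label{eq:M}
N_j(Mu)\le t(R_{j+1}u),\qquad\sup_y\|\UU_jMu(y)\|\le\|R_{j+1}u\| .
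\end{equation}
The nonnegative quadratic form $t(R_{j+1}u)-N_j(Mu)$ depends only on the orthogonal projection of $u$ onto $J_{j+1}Z_{j+1}\subset C_c^\infty$. So there is an $H$ with $C_c^\infty$ kernel such that
\[ \|Hu\|^2+N_j(Mu)=t(R_{j+1}u). \]
Apply Lemma \ref{lem:oplayer} on $[y_{j+1},y_j]$. We claim that, for large $k$, the $k$-th continuation satisfies \eqref{eq:ind} at stage $j+1$, together with
\begin{align}
\sup_y\|W_{j+1}f(y)-W_jf(y)\|&\le2\delta_j\|f\|&&\text{for }f\in Z_j,\label{eq:cauchy}\\
t\bigl(R_{j+1}U(y_{j+1})\bigr)&\le E^{y_{j+1}}(U)+\delta_j\|U(y_{j+1})\|^2&&\text{for all }U,\label{eq:lower}\\
\|U\|_{L^2(\Omega_j)}&\le2\|U(y_{j+1})\|+\delta_jE^{y_{j+1}}(U)^{1/2}&&\text{for solutions }U.\label{eq:unique}
\end{align}
Here $U\in H^2(\{y>y_{j+1}\})$ and $\Omega_j=\{|x|<j,\ y_j<y<1\}$.

Let $f\in Z_{j+1}$. By (b), $\tilde N_k(J_{j+1}f)\to t(f)$. The limit of $\tilde\UU_kJ_{j+1}f$ is a convex combination of $J_{j+1}f$ and $mJ_jP_jf$ in the layer, and is $mW_jP_jf$ beyond it. Its norm is at most $(1+\frac14\delta_{j+1})\|f\|$. If $f\in Z_j$, its distance from $W_jf$ is at most $\delta_j\|f\|$. Since $Z_{j+1}$ is finite-dimensional and $t$ is positive definite on it, \eqref{eq:ind} and \eqref{eq:cauchy} follow for large $k$.

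Suppose \eqref{eq:lower} fails for infinitely many $k$, with functions $U_k$. We may assume that $u_k=U_k(y_{j+1})$ has norm one and that $u_k\rightharpoonup u$. As $R_{j+1}$ has finite rank, $t(R_{j+1}u_k)\to t(R_{j+1}u)$. Thus $\limsup\tilde E_k(U_k)\le t(R_{j+1}u)-\delta_j$, contradicting (a).

Suppose \eqref{eq:unique} fails for infinitely many $k$, and normalize $\|U_k\|_{L^2(\Omega_j)}=1$. The energies are bounded, and we may assume $U_k(y_{j+1})\rightharpoonup u$ with $\|u\|\le\frac12$. By (a), Rellich's theorem and \eqref{eq:M},
\[ 1=\|\UU_jMu\|_{L^2(\Omega_j)}\le\|R_{j+1}u\|<1 . \]
This contradiction proves the claim. We fix such a $k$ and continue the induction.

If $V$ is admissible, then $R_jV(y_j)\to V(0)$ in $L^2$. Hence (i) follows from \eqref{eq:lower} and the lower semicontinuity of $t$, taken to be $+\infty$ off its domain.

For $f\in\bigcup Z_j$, \eqref{eq:cauchy} shows that $W_jf$ converges in $L^2$, uniformly in $y$. The limit $U$ is continuous, with $U(0)=f$ and $\|U(y)\|\le\|f\|$. By \eqref{eq:ind} the convergence is also weak in $H^2(\{y>a\})$ for each $a>0$. So $U$ is a solution and $E(U)\le t(f)$. By these two bounds the linear map $f\mapsto U$ extends to $\Dom T^{1/2}$, and (i) gives $E(U)=t(f)$.

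An admissible solution with $U(0)=0$ vanishes for $y<1$ by \eqref{eq:unique}. It then has zero Cauchy data at $y=\frac12$, and so vanishes identically. This proves (ii). Finally, the nonnegative quadratic form $E(V)-t(V(0))$ vanishes at the solution $U$, and the Cauchy--Schwarz inequality gives \eqref{eq:weak}.
\end{proof}

\subsection{}\label{sec:oplayer}
\begin{proof}[Proof of Lemma \ref{lem:oplayer}]
We keep $I_1,I_2,I_3,\beta,\chi$ from \S\ref{sec:layer} and put $\Psi=(1-\chi)I+\chi M$. Let $G(y)$ be $\beta''H$ on $I_1$, $\Psi''\Psi^{-1}$ on the support of $\chi''$ in $I_2$, and $0$ elsewhere. The inverse exists because $\chi\le\frac14$ there. The identity $(I+sM)^{-1}=I-sM+s^2M(I+sM)^{-1}M$ shows that
\[ G(y)u(x)=\alpha(y)u(x)+\int Q(y,x,x-z)\,u(x-z)\,dz, \]
with $\alpha$ and $Q$ real, smooth and compactly supported.

For $x_\nu\in k^{-1}\mathbb Z^n$ let $q_\nu(x,y)=k^{-n}Q(y,x+x_\nu,x)$, adding $\alpha(y)$ when $x_\nu=0$. Finitely many $q_\nu$ are nonzero, and the sum of their $C^2$ norms is bounded in $k$. The operators $u\mapsto\sum_\nu(q_\nu u)(\cdot-x_\nu)$ are Riemann sums for $G(y)$. They converge to it strongly on $L^2$ and on $H^2$, and their adjoints converge strongly on $L^2$, all uniformly in $y$.

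Form $X_k$ and $g_k(x,y)$ from these $x_\nu,q_\nu$ as in \eqref{eq:pulses}, and let $\theta_k(y)u=u(\cdot+X_k(y))$. On each cell, $\theta_k^{-1}g_k$ has the same integral as the Riemann sum, and its norm has integral $O(1/k)$. Hence
\begin{equation}\label{eq:avg}
\theta_k\to I,\qquad\theta_k^{-1}g_k\to G\qquad\text{on average,}
\end{equation}
on $L^2$ and on $H^2$, and the same holds for the adjoints on $L^2$.

The $k$-th continuation has $\dd=X_k'$, $q=g_k/k$ on $I_1$, $q=g_k$ on $I_2$, and $q=0$ on $I_3$. We choose a smooth $c\le0$ supported inside $I_3$, and smooth $\eps,\rho>0$ equal to $1$ near $a'$ and $a$, such that
\[ \rho\ge k^2\mathbf 1_{I_1},\qquad\int_{a'}^a\bigl(|c+k\mathbf 1_{I_3}|+(\rho-k^2\mathbf 1_{I_1})+\eps\bigr)\,dy\le k^{-4}. \]
For any $U$ of class $H^2$ in the layer, $V=\theta_k^{-1}U_y$ satisfies
\begin{equation}\label{eq:opsystem}
U'=\theta_kV,\qquad V'=\theta_k^{-1}qU+cV+\theta_k^{-1}LU .
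\end{equation}

To prove (a), let $u_k=U_k(a')$. By the Cauchy--Schwarz inequality, $\int_{a'}^a\|LU_k\|\,dy=O(k^{-2})$. Since $k^2\int_{I_1}\|V_k\|^2$ is bounded, $U_k=u_k+O(1/k)$ on $I_1$. Then \eqref{eq:opsystem} gives $\int_{I_1}\|V_k'\|=O(1/k)$, so that $V_k=O(1/k)$ on all of $I_1$. Integrating by parts and using \eqref{eq:avg} for the adjoints,
\[ k\int_{I_1}\beta'V_k\,dy=-\int_{I_1}\beta\,\theta_k^{-1}g_ku_k\,dy+O(1/k)\ \rightharpoonup\ -\int_{I_1}\beta\beta''\,dy\;Hu=Hu . \]
The squared norm of the left side is at most $k^2\int_{I_1}\|V_k\|^2$. Therefore
\begin{equation}\label{eq:layerenergy}
\liminf\bigl(\tilde E_k(U_k)-E^a(U_k)\bigr)\ge\|Hu\|^2 .
\end{equation}
On $I_2$ we apply Lemma \ref{lem:average} and Duhamel's formula. The limit system is $U''=GU$, and its solution with data $(u,0)$ is $\Psi u$. So at the right end of $I_2$, $U_k\rightharpoonup Mu$ and $V_k$ is bounded. On $I_3$ we have $\|V_k(y)\|=O(e^{-k(y-a+\ell)}+k^{-2})$. Hence the Cauchy data of $U_k$ at $a$ tend weakly to $(Mu,0)$.

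The $U_k$ are bounded in $H^2(\{y>a\})$, and every weak limit point has these Cauchy data. Thus $\liminf E^a(U_k)\ge N(Mu)$, and for solutions the only limit point is $\UU Mu$. With \eqref{eq:layerenergy} this proves (a). Note that if $u_k=u$ for all $k$, the same argument, with the first statement of Lemma \ref{lem:average}, gives $U_k\to\Psi u$ in $L^2$ uniformly on $[a',a]$.

To prove (b), solve \eqref{eq:opsystem} in $H^2\times H^2$ with $LU=0$ and data $(u,0)$ at $a'$. By \eqref{eq:avg} and $c\le0$, the solutions are bounded uniformly in $k$ and $y$. On $I_1$ we have $U=u+O(1/k)$, and $kV\to\beta'Hu$ uniformly. So the energy in the layer tends to $\|Hu\|^2$. As above, but now strongly in $H^2\times H^2$, the Cauchy data at $a$ tend to $(Mu,0)$. Continuing beyond $a$ by the solution with these data gives a competitor, and so
\[ \limsup\tilde N_k(u)\le\|Hu\|^2+N(Mu). \]
Now apply (a) to $U_k=\tilde\UU_ku$. We obtain the limit of $\tilde N_k(u)$, and the uniform convergence in the layer was noted above. By \eqref{eq:layerenergy}, $\limsup E^a(U_k)\le N(Mu)$. So the weak convergence to $\UU Mu$ in $H^2(\{y>a\})$ is strong, which implies uniform convergence in $L^2$ on $[a,\infty)$.
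\end{proof}

The hypotheses on $T$ are necessary, because $E(\bar U)=E(U)$ and because $E(U)=0$ forces $U=0$. We thus have a complete description.

\begin{cor}
A nonnegative self-adjoint operator on $L^2(\R^n)$ satisfies (i) and (ii) for some energy \eqref{eq:energy} if and only if it is real and injective. The coefficients can be taken independent of $x$ if and only if the operator also commutes with translations.
\end{cor}

\noindent\textit{Remark.} Every real self-adjoint operator that is bounded below is covered after adding a constant.

\section{Optimality of the order}
The obstruction at order two is classical, and we include it for completeness. Let $E_1(U)$ be the integral over $\R^{n+1}_+$ of a nonnegative quadratic form in $(U,\nabla U)$, with real measurable coefficients depending on $x$ and $y$.

\begin{thm}
Let $T\ge0$ be real and self-adjoint. Suppose that for every real $f\in L^2$
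\[ \|T^{1/2}f\|^2=\inf\bigl\{E_1(U):U\in C([0,\infty);L^2)\cap H^1_{\rm loc}\text{ real},\ U(0)=f\bigr\}, \]
the left side being $+\infty$ off $\Dom T^{1/2}$. Then $e^{-sT}$ preserves positivity for all $s>0$. In particular, $T$ is not $(-\Delta)^\gamma$ for any $\gamma>1$.
\end{thm}

\begin{proof}
Almost everywhere $(|U|,\nabla|U|)=\pm(U,\nabla U)$, so $E_1(|U|)=E_1(U)$. Hence $\|T^{1/2}|f|\|\le\|T^{1/2}f\|$ for all real $f$. By the first Beurling--Deny criterion \cite[Theorem 1.3.2]{Dav}, this inequality is equivalent to the preservation of positivity. For $T=(-\Delta)^\gamma$ it would make $e^{-|\xi|^{2\gamma}}$ the characteristic function of a probability density. If $\gamma>1$, this function is $1-o(|\xi|^2)$ at the origin, so the density would have variance zero, which is impossible.
\end{proof}

Thus four is the least possible order in Theorem \ref{thm:model}, for each $\gamma>1$, and hence also in Theorems \ref{thm:multiplier} and \ref{thm:general}.

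\end{document}
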